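\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}

\title{Exact bounds on the size of simplices in quantum Regge calculus of Einstein-Cartan theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines, up to constant factors, the size of the simplices in a regularized Euclidean Einstein-Cartan theory. Tetrad and spin-connection fields live on the edges of a four-dimensional simplicial complex and couple to dynamical massless fermions. The shapes of the simplices are restricted by scale-invariant conditions, and no cutoff is placed on their size. For all values of $\kappa=8\pi G$ and of the bare cosmological constant $\Lambda>0$, we prove that every edge has length of order $\ell=(\kappa/\Lambda+1/\Lambda^2)^{1/4}$, with bounds on both tails of the distribution that are uniform in the number of simplices. For small $\kappa\Lambda$, any given 4-simplex is larger than the Planck length except with probability at most $\exp(-c/\kappa\Lambda)$. For large $\kappa\Lambda$ its averaged size is smaller than the Planck length. The proofs use no mean-field approximation, gauge fixing or expansion in the couplings.
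\end{abstract}
\maketitle

\section{Introduction}

In the Regge calculus \cite{regge} the lattice spacings are themselves dynamical variables. The same holds for simplicial versions of the gauge formulation of gravity \cite{smolin}, whose variables are tetrads and spin connections. Such a lattice regularizes the quantum theory only if its edges neither shrink to zero nor run away to infinity. Xue \cite{xue1,xue2} proposed a simplicial Einstein-Cartan (EC) theory and found that the averaged 4-simplex is larger than the Planck length. This was obtained for pure gravity, in a mean-field approximation that breaks the local gauge symmetry. The convergence of the path integral was left open.

The question has also been studied in related models. Khatsymovsky \cite{kh1,kh3} integrated over the connection in a factorization approximation and obtained a measure peaked at a multiple of the Planck length. He pointed out \cite{kh2} that expectation values do not suffice, because one also needs the probability of very short edges, and he gave a scaling estimate for it. At the other extreme, high moments of the edge lengths diverge in the two-dimensional Regge calculus \cite{spikes}. In four dimensions there are numerical simulations \cite{beirl} and an exact sum rule for the total volume \cite{hamber}. In the first-order theory, convergence has been secured by bounding the tetrad \cite{verg2}, which puts in a length by hand, or by making it a fermion bilinear \cite{diak,vd}. We know of no proof, in a four-dimensional model with unbounded tetrads, of upper and lower bounds on individual simplices that are uniform in the size of the complex.

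Here we give such a proof. We first show that the partition function of Ref.~\cite{xue2} diverges for all couplings, so its action has to be replaced. We keep its variables, use the 4-simplex action of Vergeles \cite{verg1,verg2} with a Holst term added, and impose scale-invariant conditions on the shapes. The main result, Theorem~\ref{main}, bounds the probabilities of short and of long edges at all couplings, with fermions included. It gives, for every 4-simplex $\sigma$,
\begin{equation}
c\left(\frac{\kappa}{\Lambda}+\frac1{\Lambda^2}\right)\le\langle V_\sigma\rangle\le C\left(\frac{\kappa}{\Lambda}+\frac1{\Lambda^2}\right).
\label{vol}
\end{equation}
It also shows that, for small $\kappa\Lambda$, a simplex below the Planck length is exponentially improbable.

The plan of the article is as follows. Section~\ref{cont} fixes the continuum conventions. Sections~\ref{reg} and \ref{ferm} define the regularized theory. In Sec.~\ref{size} we state and prove the bounds and compare them with the Planck length. The last section contains some remarks, and two calculations are placed in Appendices~\ref{appA} and \ref{appB}.

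\section{Continuum Einstein-Cartan theory}\label{cont}

Let $e^a$ be the tetrad, $\omega^{ab}$ the spin connection and $R=d\omega+\omega\wedge\omega$ its curvature. We use Hermitian Dirac matrices, $\{\gamma_a,\gamma_b\}=2\delta_{ab}$, and ${\mathcal D}=d+\frac14\omega^{ab}\gamma_a\gamma_b$. The Euclidean action, with the Holst term \cite{holst} and $N_f\ge0$ massless Dirac fields, is
\begin{align}
S_{EC}&=\frac{\Lambda}{\kappa}\int d^4x\,\det(e)-\frac1\kappa\int P_{abcd}\,e^a\wedge e^b\wedge R^{cd}+S_F,\label{sec}\\
P_{abcd}&=\frac14\epsilon_{abcd}+\frac1{2\gamma}\delta_{ac}\delta_{bd},\label{P}\\
S_F&=\frac1{12}\int\epsilon_{abcd}\,e^a\wedge e^b\wedge e^c\wedge\big[\bar\psi\gamma^d{\mathcal D}\psi-({\mathcal D}\bar\psi)\gamma^d\psi\big].\label{sf}
\end{align}
For a torsion-free connection the gravitational part is $-\frac1{2\kappa}\int\sqrt g\,(R-2\Lambda)$. The Immirzi parameter $\gamma$ is real and different from $0$ and $\pm1$. The Palatini case $\gamma=\infty$ is allowed.

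As in Ref.~\cite{xue2}, the Planck length is $a=\kappa^{1/2}$. We take $\Lambda>0$ and define
\begin{equation}
\beta=\frac1{\kappa\Lambda},\qquad \ell^4=\frac\kappa\Lambda+\frac1{\Lambda^2}=a^4(\beta+\beta^2).
\label{ell}
\end{equation}

\section{The regularized Einstein-Cartan theory}\label{reg}

\subsection{Simplicial complex}

Let ${\mathcal M}$ be a simplicial complex that triangulates a closed, connected, oriented four-manifold, and let $N_i$ be its number of $i$-simplices. Edges are denoted by $l$, triangles by $h$ and 4-simplices by $\sigma$. A \emph{corner} is a 4-simplex together with one of its vertices.

Two edges are \emph{neighbors} if they belong to a common 4-simplex. This defines a graph distance $d(l,l')$ and balls $B_m(l)=\{l':d(l,l')\le m\}$. We write
\begin{equation}
\nu(m)=\min_l|B_m(l)|\ \ge\ \min(\lfloor m\rfloor+1,N_1).
\label{nu}
\end{equation}
We fix a number $z$ such that each edge lies in at most $z$ 4-simplices and
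\begin{equation}
|B_{2m}(l)|\le z\,|B_m(l)|\qquad\text{for all } l \text{ and } m=1,2,\dots
\label{doubling}
\end{equation}
In particular, $|B_m(l)|$ grows at most like a power of $m$. For a periodic triangulation of the four-torus with $L^4$ cells, $z$ can be chosen independent of $L$, and $\nu(m)\ge{\rm const}\cdot\min(m,L)^4$.

\subsection{Tetrad and group-valued fields}

Each oriented edge $(xy)$ carries a vector $e_{xy}\in{\mathbb R}^4$ in the frame at $x$. It also carries a matrix $U_{xy}\in{\rm Spin}(4)$, which transports spinors from $y$ to $x$. Reversing the edge gives
\begin{equation}
U_{yx}=U_{xy}^{-1},\qquad e^a_{yx}\gamma_a=-U_{yx}\,e^a_{xy}\gamma_a\,U_{xy}.
\label{rev}
\end{equation}
The length of the edge $l=(xy)$ is $r_l=|e_{xy}|=|e_{yx}|$. The curvature through a triangle is
\begin{equation}
F^{ab}_{xyy'}=-\frac14{\rm tr}\big([\gamma^a,\gamma^b]\,W_{xyy'}\big),\qquad W_{xyy'}=U_{xy}U_{yy'}U_{y'x}.
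\end{equation}
Torsion is dynamical, so the triangles are not required to close.

The area $S_h$ is the average of $\frac12|e_{xy}\wedge e_{xy'}|$ over the three vertices $x$ of $h$. The volume of a 4-simplex is
\begin{equation}
V_\sigma=\frac1{5!}\sum_{x\in\sigma}\det(e_{xy_1},e_{xy_2},e_{xy_3},e_{xy_4}),
\end{equation}
where $(x,y_1,\dots,y_4)$ is a positively oriented ordering of $\sigma$. Lengths, areas and volumes are invariant under local Spin(4) transformations.

\subsection{Regularized EC action}

The action of Ref.~\cite{xue2} is a sum over triangles of traces $X_h={\rm tr}[vUvUvU]$, where each vertex field $v$ is quadratic in the tetrad. Call this action ${\mathcal A}_6$. It has degree six in $e$ and is odd under $U\to-U$ on all edges. The cosmological term ${\mathcal A}_4$ has degree four and is even, as are the Haar measure and the triangle constraint imposed there. The weight can therefore be replaced by $\cosh({\mathcal A}_6)\,e^{-{\mathcal A}_4}$. Along a ray $te$ one meets the integral
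\begin{equation}
\int_1^\infty dt\;t^{p}\cosh(t^6{\mathcal A}_6)\,e^{-t^4{\mathcal A}_4},
\end{equation}
which is infinite whenever ${\mathcal A}_6\ne0$, for any $p$ and ${\mathcal A}_4$. Hence the pure-gravity partition function diverges for every positive measure that is even in $U$ and homogeneous in $e$, unless the action vanishes almost everywhere. No cosmological parameter restores convergence.

We use instead the action of Refs.~\cite{verg1,verg2}, extended by the Holst term. Let $\sum'$ denote the sum over the $5!$ orderings $(x,y_1,\dots,y_4)$ of the vertices of $\sigma$, weighted with the orientation sign. Then
\begin{equation}
{\mathcal A}=\frac\Lambda\kappa V-\frac1\kappa J,\qquad V=\sum_\sigma V_\sigma,\qquad
J=\frac1{5!}\sum_\sigma{\sum}'P_{abcd}\,e^a_{xy_1}e^b_{xy_2}F^{cd}_{xy_3y_4}.
\label{act}
\end{equation}
This is locally gauge invariant, and its naive continuum limit is the gravitational part of Eq.~(\ref{sec}); see Appendix~\ref{appA}. We write $J=\sum_hJ_h$, where $J_h$ collects the terms containing the holonomy around $h$.

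\subsection{Euclidean partition function}

Write $e_{xy}=r_ln_{xy}$ with $|n_{xy}|=1$. Fix $\theta>0$ and $K>1$. A configuration is \emph{admissible} if
\begin{align}
&\det(n_{xy_1},\dots,n_{xy_4})\ge\theta\quad\text{at every positively ordered corner},\label{fat1}\\
&r_l\le Kr_{l'}\quad\text{for all neighbors }l,l'.\label{fat2}
\end{align}
These are fatness conditions of the kind used for the classical limit of the Regge calculus \cite{cms} and in simulations \cite{beirl}. They are gauge invariant. They are also invariant under $e\to te$, so they contain no length scale. We take $\theta$ small enough that the admissible set has interior points. For a smooth triangulation this is possible: use the tangent directions of the edges and equal lengths.

The partition function is
\begin{equation}
Z=\int_{\rm admissible}\prod_l d^4e_l\,dU_l\;\Delta(e,U)\,e^{-{\mathcal A}},
\label{Z}
\end{equation}
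where $dU_l$ is the Haar measure. For pure gravity $\Delta=1$; otherwise $\Delta$ is the fermion determinant of Sec.~\ref{ferm}.

A change of variables separates the geometry from the rest of the connection. In the chiral representation $U=(U^+,U^-)$ is a pair of unit quaternions. It acts on a vector $v$, regarded as a quaternion, by $v\to U^+v(U^-)^{-1}$. With $q_{xy}=U^+_{xy}$, Eq.~(\ref{rev}) gives
\begin{equation}
U^-_{xy}=-n_{xy}^{-1}\,q_{xy}\,n_{yx}.
\label{um}
\end{equation}
At fixed $n_{xy}$ and $q_{xy}$, a Haar-distributed $U^-_{xy}$ corresponds to a uniformly distributed $n_{yx}$. Therefore
\begin{equation}
d^4e_l\,dU_l={\rm const}\cdot r_l^3\,dr_l\,dn_{xy}\,dn_{yx}\,dq_l ,
\label{meas}
\end{equation}
with normalized uniform measures on three copies of $S^3$.

We use the variables $(r,n,q)$ from now on. They have three useful properties:
\begin{itemize}
\item The volumes and the conditions (\ref{fat1}), (\ref{fat2}) do not involve $q$.
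\item The action is an affine function of each $r_l$.
\item $J_h$ is real-linear in each of the three $q$'s on the boundary of $h$, and independent of all other $q$'s. Its average over any one of the three vanishes.
\end{itemize}

\section{Including fermion fields}\label{ferm}

Spinors are placed at the vertices. For each flavor we take \cite{verg2}
\begin{equation}
{\mathcal A}_F=\frac1{12\cdot5!}\sum_\sigma{\sum}'\epsilon_{abcd}\,e^a_{xy_1}e^b_{xy_2}e^c_{xy_3}
\big[\bar\psi_x\gamma^dU_{xy_4}\psi_{y_4}-\bar\psi_{y_4}U_{y_4x}\gamma^d\psi_x\big]\equiv\bar\psi\,{\mathsf D}\,\psi .
\label{af}
\end{equation}
The connection is integrated over in Eq.~(\ref{Z}), so no four-fermion term is added by hand.

The matrix ${\mathsf D}$ is anti-Hermitian and anticommutes with $\gamma_5$. Hence $\det{\mathsf D}$ is the squared modulus of the determinant of one chiral block, and
\begin{equation}
\Delta=(\det{\mathsf D})^{N_f}\ge0 .
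\end{equation}
For $N_f>0$ we assume that $\det{\mathsf D}$ does not vanish identically, since otherwise $Z=0$ and there are no expectation values. It is then nonzero almost everywhere.

The function $\Delta$ is homogeneous of degree $12N_fN_0$ in the lengths. It is unchanged by $U\to-U$ on all edges, which sends ${\mathsf D}$ to $-{\mathsf D}$. A given $r_l$ enters at most $20z$ rows of ${\mathsf D}$, and a given $q_l$ at most eight rows, in both cases to first order. Thus $\Delta$ is a polynomial whose degree in each $r_l$, and in the components of each $q_l$, is at most $20zN_f$.

\section{The size of simplices}\label{size}

\subsection{Statement of the bounds}

Below, $c$ and $C$ are positive constants that may change from line to line. \emph{All constants depend only on $z,\theta,K,\gamma$ and $N_f$}, unless a further dependence is shown. They do not depend on $\kappa$, $\Lambda$ or the number of simplices.

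For admissible fields and any edge $l$ of $h$ or $\sigma$,
\begin{equation}
c\,r_l^2\le S_h\le Cr_l^2,\qquad c\,r_l^4\le V_\sigma\le Cr_l^4,\qquad |J_h|\le Cr_l^2 .
\label{comp}
\end{equation}
The volume term therefore dominates at large lengths. So $0<Z<\infty$ for all $\kappa,\Lambda>0$, and Eq.~(\ref{Z}) defines a probability measure.

\begin{theorem}\label{main}
There are constants $c,\delta_0,M_0>0$ such that, for all $\kappa,\Lambda>0$ and every edge $l$,
\begin{align}
\Prob(r_l\le\delta\ell)&\le\big(\delta\,e^{-c\beta}\big)^{\nu(c\ln(1/\delta))},&&0<\delta\le\delta_0,\label{short}\\
\Prob(r_l\ge M\ell)&\le\exp\big[-cM^4(1+\beta)\big],&&M\ge M_0.\label{long}
\end{align}
\end{theorem}

The difficulty is that Eq.~(\ref{fat2}) may leave an edge no room to move. In addition, the curvature term has no sign and $\Delta$ has zeros. We deal with the first problem by passing to an edge that is extremal relative to an exponential profile. The fields near that edge can then be replaced by fields of larger weight. Related devices occur in Ruelle's estimates for unbounded spins \cite{ruelle} and for random surfaces with hard constraints \cite{mp}. No result of those papers is needed.

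In the proofs we use units in which $\Lambda/\kappa=1$, so that
\begin{equation}
{\mathcal A}=V-\sqrt\beta\,J,\qquad\ell^4=1+\beta .
\label{units}
\end{equation}
We put $k=K^{1/3}$ and $w=\Delta e^{-{\mathcal A}}$. All directions $n_{xy}$ are held fixed. The estimates are uniform in them and therefore survive the integration over them.

\subsection{Two preliminary estimates}

The first estimate says that the connection can always lower the action by an amount of the order of the area.

\begin{lemma}\label{tri}
For all admissible lengths and directions, every triangle $h$ and every edge $l$ of $h$, one has $\max_qJ_h\ge c\,r_l^2$.
\end{lemma}

Since $J_h$ is a sum over three vertices and two chiralities, cancellations have to be excluded. This is done in Appendix~\ref{appB}.

The second estimate is an inequality of Remez type. It is the only way in which the fermions enter the proof of Theorem~\ref{main}.

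\begin{lemma}\label{poly}
Let $f$ be a polynomial of degree at most $20zN_f$, in a real variable or in the components of a unit quaternion. For $\rho>0$, $\upsilon>0$ and unit quaternions $q,q^*$,
\begin{align}
|f(r)|&\le\frac C\rho\int_\rho^{k\rho}|f(r')|\,dr',\qquad 0\le r\le K^2\rho,\label{rem1}\\
|f(q)|&\le C_\upsilon\int_{|q'-q^*|\le\upsilon}|f(q')|\,dq'.\label{rem2}
\end{align}
\end{lemma}

\noindent\emph{Proof.} A dilation sets $\rho=1$, and a rotation sets $q^*=1$. In each case the supremum of the left side and the integral on the right side are norms on the same finite-dimensional space. They are therefore equivalent. $\square$

Applied to $\Delta$ one edge at a time, these inequalities extend to any number of edges, at the cost of one constant factor per edge.

\subsection{Long edges}

Call $l$ a \emph{peak} if all its neighbors satisfy $r_{l'}\le kr_l$. We first show that
\begin{equation}
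\Prob(l\text{ is a peak and }r_l\ge s)\le Ce^{-cs^4},\qquad s\ge M_0\ell .
\label{peak}
\end{equation}

Fix all variables except $r_l$, and let $\mu$ be the largest length among the neighbors of $l$. We may assume that the event in Eq.~(\ref{peak}) occurs for some admissible $r_l$. Then $\mu\ge s/K$, and all neighbors have lengths in $[\mu/K^2,\mu]$. The event lies in $\mu/k\le r_l\le K\mu$.

The admissible values of $r_l$ form an interval with left end $\mu/K$. This interval contains a point at least $\mu/k$, so it contains $[\mu/k^3,\mu/k^2]$.

The action has the form $ur_l+{\rm const}$. Every corner containing $l$ contributes positively to $\partial V/\partial r_l$, so
\begin{equation}
u\ge c\mu^3-C\sqrt\beta\,\mu\ge\tfrac12c\mu^3
\end{equation}
if $M_0$ is large enough. By Eq.~(\ref{rem1}) with $\rho=\mu/K$, the conditional probability of the event is at most
\begin{equation}
\frac{\int_{\mu/k}^{K\mu}dr\,r^3\Delta\,e^{-ur}}{\int_{\mu/k^3}^{\mu/k^2}dr\,r^3\Delta\,e^{-ur}}
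\le C\exp\big[-u\mu\,(k^{-1}-k^{-2})\big]\le Ce^{-cs^4}.
\end{equation}
This proves Eq.~(\ref{peak}).

Now suppose that $r_l\ge s$, and let $l'$ maximize $r_{l'}k^{-d(l,l')}$. Then $l'$ is a peak and $r_{l'}\ge sk^{d(l,l')}$. Hence
\begin{equation}
\Prob(r_l\ge s)\le C\sum_{j\ge0}|B_j(l)|\exp(-cs^4k^{4j})\le Ce^{-cs^4}.
\end{equation}
Taking $s=M\ell$ and increasing $M_0$ to absorb the prefactor gives Eq.~(\ref{long}).

\subsection{Short edges}

Put $\tau=\eta\ell$, where the constant $\eta\le1$ is chosen below. Call $l$ a \emph{valley} if $r_{l'}\ge k^{-d(l,l')}r_l$ for all $l'$. For an integer $m\ge2$ define the event
\begin{equation}
E(l,m)=\big\{l\text{ is a valley and }K^{-3m-3}\tau<r_l\le K^{-3m}\tau\big\}.
\end{equation}
We shall prove that, for a suitable $\eta$ and all $m\ge m_0$,
\begin{equation}
\Prob\,E(l,m)\le\big(K^{-7m}e^{-c\beta}\big)^{|B_m(l)|}.
\label{valley}
\end{equation}

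\subsubsection{The region to be changed}

Let $B=B_m(l)$ and $Q=B_{2m}(l)$, and define
\begin{equation}
\rho_{l'}=\tau\,k^{-2d(l',B)},\qquad T=\{l':r_{l'}<\rho_{l'}\}.
\end{equation}
Because balls grow at most like a power,
\begin{equation}
\sum_{l'}k^{-d(l',B)}\le\sum_{l''\in B}\sum_{l'}k^{-d(l',l'')}\le C|B|.
\label{sum}
\end{equation}

On $E(l,m)$, Eq.~(\ref{fat2}) gives $r_{l'}\le K^{d(l,l')-3m}\tau$. In particular,
\begin{equation}
r_{l'}\le K^{-2m}\tau\ \text{ on }B,\qquad r_{l'}\le K^{1-m}\tau\ \text{ on }B_{2m+1}(l).
\label{deep}
\end{equation}
On $Q$ we have $r_{l'}\le K^{-m}\tau<k^{-2m}\tau\le\rho_{l'}$, so $Q\subset T$.

On the other hand, the valley property gives $r_{l'}>k^{-d(l,l')-9m-9}\tau$. This is at least $\rho_{l'}$ when $d(l,l')\ge11m+9$. Thus $T\subset B_{16m}(l)$, and Eq.~(\ref{doubling}) yields
\begin{equation}
|Q|\le z|B|,\qquad|T|\le z^4|B| .
\label{card}
\end{equation}
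There are at most $2^{z^4|B|}$ possible sets $T$.

Fix one such set $T$. Fix also the lengths outside $T$ and the $q$'s outside $Q$. Let $(r,q)$ be an admissible configuration in $E(l,m)$ with these data, if there is one. We compare it with the configurations $(r',q')$ that have the same exterior values and
\begin{equation}
r'_{l'}\in[\rho_{l'},k\rho_{l'}]\ \text{ for }l'\in T,\qquad q'_{l'}\ \text{arbitrary for }l'\in Q .
\label{box}
\end{equation}

All of these are admissible. For two neighbors in $T$, the ratio of the new lengths is at most $k\cdot k^2=K$. For neighbors $l_1\in T$ and $l_2\notin T$,
\begin{equation}
r_{l_2}\le Kr_{l_1}<Kr'_{l_1},\qquad r'_{l_1}\le k\rho_{l_1}\le K\rho_{l_2}\le Kr_{l_2}.
\end{equation}

\subsubsection{The cost in action}

If a corner contains an edge $l'\in T$, all its lengths are at most $C\rho_{l'}$, both before and after the change. By Eq.~(\ref{sum}),
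\begin{equation}
V(r')-V(r)\le C\sum_{l'\in T}\rho_{l'}^4\le C\tau^4|B| .
\label{cost1}
\end{equation}

Split $J=J_{\rm in}+J_{\rm out}$, where $J_{\rm in}$ is the sum of $J_h$ over the triangles with an edge in $Q$. The part $J_{\rm out}$ does not depend on the $q$'s in $Q$. It contains only lengths at distance at least $m$ from $B$. Therefore
\begin{equation}
|J_{\rm out}(r')-J_{\rm out}(r)|\le C\sum_{d(l',B)\ge m}\rho_{l'}^2\le CK^{-m}\tau^2|B| .
\label{cost2}
\end{equation}
The part $J_{\rm in}$ contains only lengths in $B_{2m+1}(l)$. By Eqs.~(\ref{deep}) and (\ref{card}),
\begin{equation}
|J_{\rm in}(r,q)|\le CK^{-m}\tau^2|B| .
\label{cost3}
\end{equation}

\subsubsection{The gain from the connection}

Choose a maximal subset of $B$ whose edges are at mutual distance at least 4. It has at least $|B|/(9z+1)^3$ elements. For each of its edges select one triangle containing that edge. Edges of different selected triangles are then at distance at least 2.

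Every other triangle in $J_{\rm in}$ has an edge in $Q$ that lies on no selected triangle. This is clear if it shares no edge with a selected triangle. If it shares one, its other two edges are within distance 2 of $B$, and so lie in $Q$. They are not on the same selected triangle, because two edges determine a triangle. They are not on a different one, by the separation just noted.

Fix $r'$ as in Eq.~(\ref{box}), so that $r'\ge\tau$ on $B$. By Lemma~\ref{tri}, we can choose the $q$'s on each selected triangle to make $J_h\ge c\tau^2$. Now average $J_{\rm in}$ over the remaining $q$'s in $Q$. All unselected terms average to zero. Hence there is a configuration $q^*$ on $Q$ with
\begin{equation}
J_{\rm in}(r',q^*)\ge4c_1\tau^2|B|,
\end{equation}
where $c_1>0$ is a constant.

The lengths in $J_{\rm in}(r',\cdot)$ are at most $C\tau$, so this function is Lipschitz in each $q_{l'}$ with constant $C\tau^2$. Since $|Q|\le z|B|$, there is a constant $\upsilon>0$ such that $J_{\rm in}(r',q')\ge2c_1\tau^2|B|$ on the set
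\begin{equation}
Y=\{q':|q'_{l'}-q^*_{l'}|\le\upsilon\ \text{ for all }l'\in Q\}.
\end{equation}
Take $m_0$ so large that the right sides of Eqs.~(\ref{cost2}) and (\ref{cost3}) add up to at most $c_1\tau^2|B|$ for $m\ge m_0$. Then, for $q'\in Y$,
\begin{equation}
{\mathcal A}(r',q')\le{\mathcal A}(r,q)-\Phi|B|,\qquad\Phi=c_1\sqrt\beta\,\tau^2-C\tau^4 .
\label{gain}
\end{equation}

None of the constants so far depends on $\eta$. We have $\sqrt\beta\,\tau^2\ge\eta^2\beta$ and $\tau^4=\eta^4(1+\beta)$. We can therefore fix $\eta$ so small that
\begin{equation}
\Phi\ge c\beta-C\qquad\text{for all }\beta>0 .
\label{phi}
\end{equation}

\subsubsection{Comparison of weights}

Equation (\ref{gain}), together with Eq.~(\ref{rem2}) on the edges of $Q$, gives for each $r'$
\begin{equation}
\int\prod_Qdq'\;w(r',q')\ge C^{-|B|}e^{\Phi|B|}\,\Delta(r',q)\,e^{-{\mathcal A}(r,q)} .
\end{equation}
Integrate this over the intervals (\ref{box}) with the measure $\prod_Tr'^3dr'$. Using Eq.~(\ref{rem1}) on the edges of $T$, and Eq.~(\ref{card}), we find that the total weight $Z_T$ of the configurations (\ref{box}) satisfies
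\begin{equation}
Z_T\ge C^{-|B|}e^{\Phi|B|}\,w(r,q)\prod_{l'\in T}\rho_{l'}^4 .
\end{equation}

Here $Z_T$ depends only on the fixed data. The inequality therefore bounds $w(r,q)$ uniformly over all the original configurations. By Eq.~(\ref{deep}) and the definition of $T$, these configurations have measure at most $K^{-8m|B|}\prod_T\rho_{l'}^4$. Since the configurations (\ref{box}) are admissible, the conditional partition function is at least $Z_T$. The conditional probability of the original configurations is thus at most $(CK^{-8m}e^{-\Phi})^{|B|}$.

We integrate over the exterior data, sum over $T$ and use Eq.~(\ref{phi}). This gives
\begin{equation}
\Prob\,E(l,m)\le\big(CK^{-8m}e^{-c\beta}\big)^{|B|},
\end{equation}
and Eq.~(\ref{valley}) follows on increasing $m_0$.

\subsubsection{From valleys to arbitrary edges}

Suppose that $r_l\le K^{-3m}\tau$ with $m\ge m_0$, and let $l'$ minimize $r_{l'}k^{d(l,l')}$. By the triangle inequality $l'$ is a valley. Moreover $r_{l'}\le K^{-3m-d(l,l')/3}\tau$. Hence $E(l',m')$ occurs for some $m'\ge m+\lfloor d(l,l')/9\rfloor$, and in particular $l'\in B_{9m'+8}(l)$.

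Equation (\ref{valley}) and $\nu(m')\ge\nu(m)\ge1$ now give
\begin{equation}
\Prob(r_l\le K^{-3m}\tau)\le\big(K^{-6m}e^{-c\beta}\big)^{\nu(m)}\sum_{m'\ge m}|B_{9m'+8}(l)|\,K^{-m'} .
\end{equation}
The last sum is at most 1 if $m_0$ is large enough.

Given $\delta$, let $m$ be the largest integer with $K^{-3m}\eta\ge\delta$. For $\delta\le\delta_0$, with $\delta_0$ small, we have $m\ge m_0$, $m\ge c\ln(1/\delta)$ and $K^{-6m}\le(K^3\delta/\eta)^2\le\delta$. This proves Eq.~(\ref{short}) and completes the proof of Theorem~\ref{main}. $\square$

\subsection{Comparison with the Planck length}

We now restore the physical units. Integrating the two tail bounds, with the help of Eq.~(\ref{nu}), gives
\begin{equation}
c_p\,\ell^{\,p}\le\langle r_l^p\rangle\le C_p\,\ell^{\,p}\qquad\text{for every real }p>-N_1 .
\label{mom}
\end{equation}
Every fixed positive or negative moment thus stays bounded as the complex grows. There are no spikes, and the edges do not collapse. By Eq.~(\ref{comp}), every triangle and every 4-simplex satisfies
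\begin{equation}
c\sqrt{\beta+\beta^2}\le\frac{\langle S_h\rangle}{a^2}\le C\sqrt{\beta+\beta^2},\qquad
c\,(\beta+\beta^2)\le\frac{\langle V_\sigma\rangle}{a^4}\le C\,(\beta+\beta^2).
\label{means}
\end{equation}
The second estimate is Eq.~(\ref{vol}). The averaged size exceeds the Planck length when $\kappa\Lambda$ is below one constant. It is smaller than the Planck length when $\kappa\Lambda$ is above another.

For small $\kappa\Lambda$ the conclusion holds for typical configurations, and not just for averages. Call $\sigma$ \emph{sub-Planckian} if it has an edge shorter than $a$, a triangle of area less than $a^2$, or volume less than $a^4$. By Eqs.~(\ref{fat2}) and (\ref{comp}), all its edges then satisfy $r_l\le Ca\le C\beta^{-1/2}\ell$. For $\beta$ above a constant, Eq.~(\ref{short}) gives
\begin{equation}
\Prob(\sigma\text{ is sub-Planckian})\le\exp\big[-c\beta\,\nu(c\ln\beta)\big]\le e^{-c/\kappa\Lambda}.
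\label{planck}
\end{equation}
On a periodic four-torus with $L\ge\ln\beta$, the bound is $\exp(-c\beta\ln^4\beta)$.

For the average over the whole complex there is also a bound with an explicit constant. In the units (\ref{units}), the invariance of $Z$ under the change of variables $r\to tr$ gives the analog of the sum rule of Ref.~\cite{hamber},
\begin{equation}
\langle V\rangle=N_1+3N_fN_0+\tfrac12\sqrt\beta\,\langle J\rangle .
\label{rule}
\end{equation}
The map $U\to-U$ reverses $J$ and preserves $V$, $\Delta$ and the measure. Hence $\langle J\rangle$ is a positive multiple of $\int\Delta\,e^{-V}J\sinh(\sqrt\beta J)\ge0$. In physical units this means
\begin{equation}
\frac1{N_4}\sum_\sigma\langle V_\sigma\rangle\ge\frac{N_1+3N_fN_0}{N_4}\;\frac{a^4}{\kappa\Lambda},
\end{equation}
for all $\theta$, $K$ and $\gamma$. The standard triangulation of the hypercubic lattice has $N_1=15N_0$ and $N_4=24N_0$. There the averaged 4-simplex volume exceeds $a^4$ whenever $\kappa\Lambda<(5+N_f)/8$.

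\section{Some remarks}

\begin{enumerate}
\item The two terms of $\ell^4$ have different origins. The term $\kappa/\Lambda$ comes from the measure and the cosmological term. The term $1/\Lambda^2$ is produced by the spin connection, through Lemma~\ref{tri}. The mean-field calculation of Ref.~\cite{xue2} was made at $\Lambda=0$ and gave a finite size. In the present theory the size diverges like $\Lambda^{-1/2}$ in that limit.

\item Large simplices do not imply a smooth geometry. Work in the units (\ref{units}), and let $|F_h|$ be the gauge-invariant norm of the curvature through $h$. For large $\beta$, Eqs.~(\ref{means}) and (\ref{rule}) give $\langle J\rangle\ge c\sqrt\beta N_1$. We also have $|J_h|\le Cr_l^2|F_h|$. The Cauchy-Schwarz inequality and Eq.~(\ref{mom}) then give $\langle J\rangle^2\le C\beta N_1\sum_h\langle|F_h|^2\rangle$. Therefore
\begin{equation}
\frac1{N_2}\sum_h\langle|F_h|^2\rangle\ge c .
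\end{equation}
The holonomies do not approach the identity as $G\to0$. A continuum limit, if one exists, is not obtained by simply taking weak coupling.

\item The theorem concerns the action (\ref{act}) with a fixed complex and a positive bare $\Lambda$. We have not evaluated its constants, and we do not control them as $\theta\to0$, $K\to\infty$ or $\gamma\to\pm1$. It does not locate a critical point. It does show that at a critical point with finite $\kappa\Lambda$, the edge lengths would remain of order $\ell$ and have finite moments.
\end{enumerate}

\appendix

\section{}\label{appA}

We recall the naive continuum limit \cite{verg1,verg2}, in order to check the normalizations. Take smooth fields with $\det(e)>0$ on a closed spin manifold. Take a family of smooth triangulations with uniformly regular shapes and edges of size $O(\varepsilon)$, comparable to $\varepsilon$.

Let $U_{xy}$ be the parallel transport along the edge. Let $e_{xy}$ be the integral of the tetrad along the edge, with its values transported to $x$. Then Eq.~(\ref{rev}) holds exactly. For sufficiently small fixed $\theta$ and sufficiently large fixed $K$, these fields are admissible for all small $\varepsilon$.

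If $\xi_i$ is the coordinate vector from $x$ to $y_i$, then
\begin{align}
e^a_{xy_i}&=e^a(\xi_i)+O(\varepsilon^2),\qquad
F^{ab}_{xy_iy_j}=\tfrac12R^{ab}(\xi_i,\xi_j)+O(\varepsilon^3),\nonumber\\
U_{xy_i}\psi_{y_i}&=\psi_x+{\mathcal D}\psi(\xi_i)+O(\varepsilon^2).
\end{align}
A smooth 4-form $\Omega$ obeys $\int_\sigma\Omega=\Omega(\xi_1,\dots,\xi_4)/4!+O(\varepsilon^5)$. Also,
\begin{equation}
(e^a\wedge e^b\wedge R^{cd})(\xi_1,\dots,\xi_4)=\tfrac12\,\epsilon^{i_1i_2i_3i_4}\,e^a(\xi_{i_1})\,e^b(\xi_{i_2})\,R^{cd}(\xi_{i_3},\xi_{i_4}).
\end{equation}
Each corner in Eqs.~(\ref{act}) and (\ref{af}) therefore contributes one fifth of the corresponding integral over $\sigma$, with an error $O(\varepsilon^5)$. There are $O(\varepsilon^{-4})$ simplices, so ${\mathcal A}+{\mathcal A}_F=S_{EC}+O(\varepsilon)$.

\section{}\label{appB}

We prove Lemma~\ref{tri}. Label the vertices of $h$ by $1,2,3$. Collecting terms in Eq.~(\ref{act}) gives
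\begin{equation}
J_h=\frac1{60}P_{abcd}\big(b_1^{ab}F^{cd}_{123}+b_2^{ab}F^{cd}_{231}+b_3^{ab}F^{cd}_{312}\big),\qquad
b_i=\sum_{\sigma\supset h}e_{iy}\wedge e_{iy'},
\end{equation}
where $(1,2,3,y,y')$ is a positive ordering of $\sigma$.

The 4-vector $e_{31}\wedge e_{32}\wedge b_3$ is a sum of corner determinants, all of which are positive. By Eqs.~(\ref{fat1}) and (\ref{fat2}) it is at least $\theta\,r_{31}r_{32}(r_l/K)^2$. Hence
\begin{equation}
|b_3|\ge c\,r_l^2 .
\label{b3}
\end{equation}
Let $\varphi_i$ be the angle of $h$ at the vertex $i$. Equation (\ref{fat1}) also gives $\sin\varphi_i\ge\theta$.

Identify the two chiral halves of $b_i$ with imaginary quaternions $b_i^\pm$. The chiral halves of $F$ are fixed multiples of ${\rm Im}\,W^\pm$. The tensor (\ref{P}) acts on them by $\frac12(\gamma^{-1}\pm1)$. Thus
\begin{equation}
J_h=\sum_\pm\alpha_\pm\,{\rm Re}\big(b_1^\pm W^\pm_{123}+b_2^\pm W^\pm_{231}+b_3^\pm W^\pm_{312}\big),
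\label{jq}
\end{equation}
where both constants $\alpha_\pm$ are nonzero because $\gamma\ne\pm1$.

To a product $t=f_1\otimes f_2\otimes f_3$ in the real tensor cube of the quaternions, associate the function
\begin{equation}
\Psi_t={\rm Re}(f_1\,q_{12}\,f_2\,q_{23}\,f_3\,q_{31}),
\end{equation}
and extend linearly in $t$. With the Euclidean scalar product $f\cdot g={\rm Re}(f\bar g)$, one has
\begin{equation}
\int dq\,{\rm Re}(fq)\,{\rm Re}(gq)=\tfrac14\,f\cdot g,\qquad\int dq\;qf\bar q={\rm Re}f .
\end{equation}
Use the first identity for $q_{31}$, and the second for $q_{23}$ and then $q_{12}$. This gives
\begin{equation}
\int dq_{12}\,dq_{23}\,dq_{31}\,\Psi_t^2=\tfrac14\|t\|^2 .
\label{iso}
\end{equation}

Define $u_1=n_{13}n_{12}^{-1}$ and $\tilde b_1=n_{13}\,b_1^-\,n_{12}^{-1}$, and define $u_2,u_3,\tilde b_2,\tilde b_3$ by cyclic permutation. Then
\begin{equation}
|u_i|=1,\qquad u_i\cdot1=\cos\varphi_i,\qquad\tilde b_i\cdot u_i=0,\qquad|\tilde b_i|=|b_i^-| .
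\end{equation}
Substituting Eq.~(\ref{um}) in Eq.~(\ref{jq}), and using the cyclicity of the real part, we obtain $J_h=\Psi_t$ with
\begin{align}
t={}&\alpha_+\big(b_1^+\otimes1\otimes1+1\otimes b_2^+\otimes1+1\otimes1\otimes b_3^+\big)\nonumber\\
&-\alpha_-\big(\tilde b_1\otimes u_2\otimes u_3+u_1\otimes\tilde b_2\otimes u_3+u_1\otimes u_2\otimes\tilde b_3\big).
\end{align}

Let $\Pi[u]$ be the orthogonal projection on the complement of the unit quaternion $u$. The projection $\Pi[u_1]\otimes\Pi[u_2]\otimes\Pi[1]$ annihilates every term of $t$ except the one containing $b_3^+$. The projection $\Pi[1]\otimes\Pi[1]\otimes\Pi[u_3]$ annihilates every term except the one containing $\tilde b_3$. Consequently, by Eq.~(\ref{b3}),
\begin{equation}
\|t\|\ge\sin\varphi_1\sin\varphi_2\,\max\big(|\alpha_+||b_3^+|,\ |\alpha_-||b_3^-|\big)\ge c\,r_l^2 .
\end{equation}
Finally, $J_h$ is odd in $q_{12}$, so its maximum is at least its root mean square. By Eq.~(\ref{iso}) this equals $\|t\|/2$. $\square$

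\end{document}
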